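# Solving ℓ1 Minimization in k Homotopy Steps: The Sharp Threshold for Gaussian Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Homotopy algorithm recovers a $k$-sparse signal $x\in\mathbb R^n$ from $y=Ax\in\mathbb R^m$ by following the Lasso path. It spends one step whenever an index enters or leaves the support. Donoho and Tsaig found in simulations that, for random $A$, it stops after exactly $k$ steps as long as $k$ is below about $m/(2\log n)$. The known sufficient conditions instead need $m$ of order at least $k^2$. This paper proves their threshold for i.i.d. Gaussian matrices and every fixed signal, with no assumption on its nonzero entries. First, for noiseless measurements, we locate the transition at $m=k(2\log n-\log\log n)$, within a window of width $O(k+\sqrt{k\log n})$. Second, under Gaussian noise of level $\sigma$, we show that every step down to regularization level $\lambda_*$ adds a correct index when $m\ge(2+\epsilon)(k+\sigma^2/\lambda_*^2)\log n$. The proof couples the algorithm with a variant that knows the support, and controls the exits of this variant by comparing them with its entries.

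## I. Introduction

The Lasso path describes how the solution of an $\ell_1$-penalized least squares problem changes as the penalty decreases. The Homotopy algorithm [3], [4] computes this path exactly, one linear piece at a time. The number and the nature of its steps matter in several settings:

- **Compressed sensing.** The path ends at a minimum $\ell_1$-norm solution of $y=Az$. Each step costs $O(mn)$ operations, so the number of steps determines the cost of exact decoding.
- **Variable selection.** Variables are often ranked by the order in which they join the path. This ranking is hard to interpret if variables leave and return.
- **Greedy approximation.** When no index leaves, Homotopy agrees with the greedy method LARS [4].

A $k$-sparse solution cannot be reached in fewer than $k$ steps. Donoho and Tsaig [2] called the attainment of this minimum the *$k$-step solution property*. They reported, as an empirical finding, that it holds for Gaussian matrices up to $k\approx m/(2\log n)$. Their simulations normalize the columns, while we work with the i.i.d. ensemble. To our knowledge, the property had not been proved for either ensemble with $m$ nearly linear in $k$.

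### A. Problem Set-up

Let $A\in\mathbb R^{m\times n}$ have i.i.d. $\mathcal N(0,1)$ entries. Let $x$ be a deterministic vector with support $S$, where $1\le |S|=k<m$. We observe $y=Ax+\sigma e$, with $e\sim\mathcal N(0,I_m)$ independent of $A$. The Lasso path is

$$
\hat x(\lambda)=\arg\min_z\ \frac1{2m}\|y-Az\|^2+\lambda\|z\|_1,\qquad\lambda>0. \tag{1}
$$

Almost surely, the minimizer is unique for all $\lambda$, and it is continuous and piecewise affine in $\lambda$ [5]. As $\lambda$ decreases from $\infty$, each entry of an index into the support counts as one step, and so does each exit. We call a path *clean* if its support stays inside $S$, only grows, and carries the signs of $x$. We study two settings.

- **Noiseless Measurements.** Here $\sigma=0$. The $k$-step property is the event that $\hat x(\lambda)\to x$ as $\lambda\downarrow0$ and the path has exactly $k$ steps.
- **Noisy Measurements.** Here $\sigma>0$, the path is stopped at some $\lambda_*>0$, and we ask whether it is clean up to that point.

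### B. Prior Art

**1) Length of the Lasso Path.** The path can have exponentially many pieces [6], while smoothed analysis gives polynomial bounds [7]. Donoho and Tsaig proved the $k$-step property for unit-norm columns of coherence $\mu$ when $k\le(\mu^{-1}+1)/2$ [2]. For random matrices this requires $m\gtrsim k^2\log n$. Exits are also excluded when the inverse Gram matrix is diagonally dominant [8]. Even on the $k$ relevant Gaussian columns, that condition requires $m\gtrsim k^2$.

**2) Support Recovery at One Regularization Level.** The certificate of Fuchs [9] decides whether the *last* piece of the noiseless path has support $S$. Wainwright [10] proved that recovery of the signed support at a suitable fixed $\lambda$ has threshold $m=2k\log(n-k)$. The negative half of our result is this known argument. These results do not bound the number of steps taken before that $\lambda$ is reached. Su [11] studies when the first false variable appears.

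**3) Algorithms Analysed through Support Knowledge.** Tropp and Gilbert [12] analysed orthogonal matching pursuit by running it on the true columns only. Fletcher and Rangan [13] obtained the constant $2$ for that algorithm through a Brownian motion argument. That algorithm never discards an index, so exits do not arise.

Our starting point is the analysis of thresholded Wirtinger flow by Chen, Ng and Liu [1], which builds on Cai, Li and Ma [14]. They study an ideal sequence confined to $S$. Its independence from the remaining measurement entries then shows that it equals the actual sequence.

### C. Our Contribution

**1) Noiseless Measurements.** Theorem 1 gives upper and lower bounds on the probability of the $k$-step property that do not depend on $x$. They place the transition at

$$
m_*=k(2\log n-\log\log n). \tag{2}
$$

The window has width $O(k+\sqrt{k\log n})$, and this order is exact when $k\gg\log n$ (Corollary 1).

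**2) Noisy Measurements.** Theorem 2 shows that the sample size known to suffice at a single $\lambda_*$ makes the entire path down to $\lambda_*$ clean.

Section II collects the tools. Sections III and IV treat the two settings, and Section V concludes. The main new estimate, Lemma 6, is proved in the appendix.

## II. Notations and Preliminaries

### A. Notations

We write $\|\cdot\|$ for the Euclidean norm, $a_j$ for the columns of $A$, and $A_J$ for the submatrix with columns in $J$. The orthogonal projector onto their span is $P_J$, and $P_J^\perp=I_m-P_J$. We write $\Pi_J$ for the Euclidean projection onto

$$
K_J=\{w\in\mathbb R^m:\ |\langle a_j,w\rangle|\le1\text{ for all }j\in J\}.
$$

The standard normal density and upper tail are $\phi$ and $\bar\Phi$. We use $2\bar\Phi(u)\le e^{-u^2/2}$ for $u\ge0$, the notation $u_\pm=\max(\pm u,0)$, and the convention $1/0=\infty$. Absolute constants are not optimized.

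We index paths by the increasing time $t=1/(m\lambda)$. To treat both settings together, put

$$
(I,L)=\begin{cases}\big((0,\infty),\ m/k\big),&\sigma=0,\\[2pt] \big((0,\tfrac1{m\lambda_*}],\ \tfrac{m}{k+\sigma^2/\lambda_*^2}\big),&\sigma>0.\end{cases} \tag{3}
$$

### B. Preliminaries

The projection $\Pi$ onto a closed convex set $K$ satisfies, for all $v,v'$ and all $w\in K$,

$$
\langle v-\Pi v,\,w-\Pi v\rangle\le0,\qquad \|\Pi v-\Pi v'\|^2\le\langle\Pi v-\Pi v',\,v-v'\rangle\le\|v-v'\|^2. \tag{4}
$$

Membership in $K_J$ depends only on the component in the span of $A_J$. Hence

$$
\Pi_Jv=\Pi_J(P_Jv)+P_J^\perp v, \tag{5}
$$

and the first term lies in that span.

A vector $z$ supported in $J$ minimizes (1) among such vectors if and only if $w=t(y-Az)$ satisfies

$$
w\in K_J,\qquad\langle a_j,w\rangle=\operatorname{sign}(z_j)\ \text{ whenever }z_j\ne0. \tag{6}
$$

In that case $w=\Pi_J(ty)$, because $\langle ty-w,w'-w\rangle=t(\langle Az,w'\rangle-\|z\|_1)\le0$ for all $w'\in K_J$. If $z$ has support $T$ and sign vector $s$, and $A_T$ has full column rank, then

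$$
z_T=(A_T^\top A_T)^{-1}(A_T^\top y-s/t),\qquad w=p+tq, \tag{7}
$$

where $p=A_T(A_T^\top A_T)^{-1}s$ and $q=P_T^\perp y$ are orthogonal. For $T=\emptyset$ we take $p=0$.

**Lemma 1** (Gaussian matrices; [15, Cor. 5.35], [16, Thm. 3.2.12]). *Let $G\in\mathbb R^{m\times d}$ be standard Gaussian, with $d\le m$.*

*(a) With probability at least $1-2e^{-u^2/2}$, all singular values of $G$ are within $\sqrt d+u$ of $\sqrt m$.*

*(b) For fixed $s\neq0$, the ratio $\|s\|^2/\big(s^\top(G^\top G)^{-1}s\big)$ has law $\chi^2_{m-d+1}$.*

For $\eta\in(0,1)$, let $\mathcal E_\eta$ be the event that all eigenvalues of $[A_S,e]^\top[A_S,e]/m$ lie in $[1-\eta,1+\eta]$. Taking $u=\eta\sqrt m/6$ in Lemma 1(a) gives

$$
\mathbb P(\mathcal E_\eta^c)\le2e^{-\eta^2m/72}\qquad\text{when }m\ge72k/\eta^2. \tag{8}
$$

We abbreviate $\mathcal E=\mathcal E_{0.04}$.

**Lemma 2** (Slepian's inequality; [17, Thm. 7.2.1]). *Let $(X_i)$ and $(Y_i)$ be centered Gaussian vectors with $\mathbb EX_i^2=\mathbb EY_i^2$ and $\mathbb EX_iX_j\ge\mathbb EY_iY_j$ for all $i,j$. Then $\mathbb P(\max_iX_i\ge u)\le\mathbb P(\max_iY_i\ge u)$ for every $u$.*

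## III. Solving the Noiseless Problem via Homotopy

### A. Algorithm: Entries and Exits

The algorithm follows (7) until (6) is about to fail.

> **Algorithm 1** (Homotopy [3], [4])
>
> **Input:** $A$, $y$, and the time range $I$. Start with $T=\emptyset$ and $t=0$.
>
> 1. Form $z$ and $w$ from $(T,s)$ by (7), and increase $t$.
> 2. If $|\langle a_j,w\rangle|$ is about to exceed $1$ for some $j\notin T$, add $j$ to $T$ with $s_j=\langle a_j,w\rangle$, and return to 1.
> 3. If $z_j$ returns to $0$ for some $j\in T$, remove $j$ from $T$, and return to 1.
>
> **Output:** the limit of $z$ at the right end of $I$.

### B. Theory: The $k$-Step Guarantee

Lemmas 3–8 allow $\sigma\ge0$, so that they can be reused in Section IV.

#### 1) The variant that knows the support

Let $\tilde x(t)$ minimize (1) over vectors supported in $S$. We call it the *ideal path*. Its scaled residual is $\tilde w(t)=\Pi_S(ty)$.

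**Proposition 1.** *The family $\{\tilde x(t),\tilde w(t):t\in I\}$ is independent of $\{a_j:j\notin S\}$.*

*Proof.* Since $y=A_Sx_S+\sigma e$, the family is a function of $(A_S,e)$. ∎

**Remark 1** (Proof strategy and differences from [1], [13]). As in [1], we first analyse the ideal path and then use Proposition 1 to identify it with the actual one. Two further arguments are needed.

First, we must control a continuum of times without losing the constant $2$. Lemma 3 does this by extending the Brownian idea of [13] to projections onto convex sets.

Second, we must show that no index leaves the ideal path. The successive supports depend on $A_S$, and a union bound over them would cost $m\gtrsim k^2$. We instead compare exits with entries on each possible support, using Rice's formula [18]. Since entries and exits alternate, these comparisons can be summed without loss. Rice's formula has been used for inference at Lasso knots in [19]. The removal of one column in Lemma 5 is a standard leave-one-out device; see, e.g., [20].

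**Lemma 3** (Brownian comparison). *Let $\Pi$ be the projection onto a fixed closed convex set, let $v$ be fixed, and put $w(t)=\Pi(tv)$. Suppose $\sup_{t\in I}\|w(t)\|\le R$. Then, for $a\sim\mathcal N(0,I_m)$ and $u>0$,*

$$
\mathbb P\Big(\sup_{t\in I}\langle a,w(t)\rangle\ge u\Big)\le2\bar\Phi(u/R).
$$

*Proof.* Let $t<t'$, $w=w(t)$ and $w'=w(t')$. The two parts of (4) give

$$
\langle w,w'-w\rangle\ge t\langle v,w'-w\rangle\ge0.
$$

Thus $\langle w,w'\rangle\ge\|w\|^2$, and hence $\|w'\|\ge\|w\|$.

Let $\beta$ be a standard Brownian motion. The process $\langle a,w(t)\rangle$ has the same variances as $\beta(\|w(t)\|^2)$, and its covariances are at least as large. Lemma 2 and the reflection principle prove the bound on every finite set of times. Continuity of $w$, and of the bound in $u$, extends it to $I$. ∎

For $J\subset S$, define

$$
y_J=A_Jx_J+\sigma e,\qquad R_J=\sup_{t\in I}\|\Pi_J(ty_J)\|.
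$$

Also put $p_*=A_S(A_S^\top A_S)^{-1}\operatorname{sign}(x_S)$ and $X=\|p_*\|^{-2}$. By Lemma 1(b), $kX\sim\chi^2_{m-k+1}$.

**Lemma 4** (Size of the residual). *Let $J\subset S$.*

*(a) On $\mathcal E_\eta$ we have $R_J^{-2}\ge(1-\eta)L$.*

*(b) If $\sigma=0$, then $R_J^{-2}\ge X$.*

*Proof.* Let $w=\Pi_J(ty_J)$ with $t\in I$.

(a) Since $\|A_J^\top w\|^2\le k$, we have $\|P_Jw\|^2\le k/((1-\eta)m)$. By (5), $P_J^\perp w=t\sigma P_J^\perp e$. This vector vanishes if $\sigma=0$, and otherwise its squared norm is at most $(1+\eta)\sigma^2/(m\lambda_*^2)$. Adding the two bounds proves (a).

(b) The vector $p_*$ lies in $K_J$ and maximizes $\langle y_J,\cdot\rangle$ there, with value $\|x_J\|_1$. By (4), $\langle w,p_*-w\rangle\ge t\langle y_J,p_*-w\rangle\ge0$. Hence $\|w\|\le\|p_*\|$. ∎

We now follow a single index $l\in S$. Changing the signs of both $x_l$ and $a_l$ if necessary, we assume $x_l>0$. Put $S'=S\setminus\{l\}$ and

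$$
g(t)=\langle a_l,\Pi_{S'}(ty)\rangle,\qquad\xi(t)=\langle a_l,\Pi_{S'}(ty_{S'})\rangle,\qquad\theta(t)=mx_lt=\frac{x_l}{\lambda}.
$$

Our bounds for this index are expressed through

$$
\pi_l=\mathbb E\exp\big(-\tfrac12\min\{L,R_{S'}^{-2}\}\big). \tag{9}
$$

**Lemma 5** (Following one index).

*(a) We have $\tilde x_l(t)>0$ if and only if $g(t)>1$, and $\tilde x_l(t)<0$ if and only if $g(t)<-1$.*

*(b) On $\mathcal E$, we have $0.96\,\theta(t)\le g(t)-\xi(t)\le1.04\,\theta(t)$ for all $t$.*

*(c) For every $v\ge0$ and either sign, $\mathbb P\big(\sup_{t\in I}\pm\xi(t)\ge1-v\big)\le e^{vL}\pi_l$.*

*Proof.* (a) Let $z$ minimize (1) over vectors supported in $S'$. If $\tilde x_l=0$, then $\tilde x=z$, and (6) gives $|g|\le1$.

If $\tilde x_l\neq0$, the directional derivative of the objective at $z$ towards $\tilde x$ is negative. By optimality of $z$, the coordinates in $S'$ contribute a nonnegative amount to it. Coordinate $l$ contributes $\lambda(|\tilde x_l|-g\tilde x_l)$. Therefore $g\tilde x_l>|\tilde x_l|$. These cases are exhaustive, which proves (a).

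(b) Put $d=tx_la_l=ty-ty_{S'}$. By (4) and (5),

$$
\|P_{S'}^\perp d\|^2\le tx_l\big(g(t)-\xi(t)\big)\le\|d\|^2.
$$

On $\mathcal E$ we have $\|P_{S'}^\perp a_l\|^2\ge0.96m$ and $\|a_l\|^2\le1.04m$.

(c) The column $a_l$ is independent of $(A_{S'},e)$. Let $L'=\min\{L,R_{S'}^{-2}\}$. For $v<1$, Lemma 3 bounds the conditional probability by $e^{-(1-v)^2L'/2}\le e^{vL}e^{-L'/2}$. For $v\ge1$, the claimed bound is at least $1$. ∎

The next lemma is the central estimate. Let $\mathcal D_l$ be the event that there exist $t<t'$ in $I$ with

$$
g(t)>1\ge g(t'),\qquad\theta(t)\ge1/L,\qquad\theta(t')\le3.
$$

**Lemma 6** (Exits are rare). $\ \mathbb P(\mathcal D_l\cap\mathcal E)\le5\pi_l+3^k\,\mathbb P(\mathcal E^c)$.

*Proof.* See the appendix. ∎

**Lemma 7** (The ideal path is clean). *There are absolute constants $C_0,c_0>0$ such that the following holds when $m\ge C_0k$. With probability at least*

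$$
1-9\sum_{l\in S}\pi_l-e^{-c_0m},
$$

*the ideal path is clean on $I$, and at each time in $I$ its support contains every $l$ with $|x_l|\ge3\lambda$.*

*Proof.* We exclude $\mathcal E^c$ and, for each $l\in S$, the three events

$$
\Big\{\inf_I\xi\le-1\Big\},\qquad\Big\{\sup_I\xi\ge1-1.04/L\Big\},\qquad\mathcal D_l\cap\mathcal E.
$$

Lemmas 5(c) and 6, with $e^{1.04}<3$, bound the total excluded probability by

$$
9\sum_l\pi_l+(1+k3^k)\,\mathbb P(\mathcal E^c).
$$

By (8), the last term is at most $e^{-c_0m}$ for suitable $C_0$ and $c_0$.

Outside these events, Lemma 5(b) gives three facts on $I$:

- $g>-1$ throughout;
- $g<1$ when $\theta\le1/L$;
- $g>1$ when $\theta\ge3$.

Any pair $t<t'$ with $g(t)>1\ge g(t')$ would therefore witness $\mathcal D_l$. So no such pair exists, and Lemma 5(a) completes the proof. ∎

#### 2) Guarantee for Algorithm 1

**Lemma 8** (The two paths coincide). *Conditionally on $(A_S,e)$, the actual and ideal paths agree on all of $I$ with probability at least $\big(1-4\bar\Phi(1/R_S)\big)_+^{\,n-k}$.*

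*Proof.* By Proposition 1 and Lemma 3, each $j\notin S$ satisfies $\sup_I|\langle a_j,\tilde w(t)\rangle|\le1$ with conditional probability at least $1-4\bar\Phi(1/R_S)$. These events are conditionally independent. When they all hold, $\tilde x(t)$ satisfies (6) with $J=\{1,\dots,n\}$ for every $t\in I$. It is then the unique minimizer of (1). ∎

**Theorem 1** (The $k$-step property). *Let $\sigma=0$, let $x$ be any fixed vector with $k$ nonzero entries, and let $\mathsf P(x)$ be the probability of the $k$-step property. With $kX\sim\chi^2_{m-k+1}$,*

$$
\mathsf P(x)\le\mathbb E\big(1-2\bar\Phi(\sqrt X)\big)^{n-k}. \tag{10}
$$

*If $m\ge C_0k$, then also*

$$
\mathsf P(x)\ge\mathbb E\big(1-4\bar\Phi(\sqrt X)\big)_+^{\,n-k}-24k\,e^{-m/(2k+1)}-e^{-c_0m}. \tag{11}
$$

*Proof.* **(Upper bound)** Suppose the property holds. Every index of $S$ must enter, and these entries use all $k$ steps. So for large $t$ the path has the support and signs of $x$. By (7), its scaled residual is then $p_*$, and (6) forces $|\langle a_j,p_*\rangle|\le1$ for all $j\notin S$. Given $A_S$, these inner products are i.i.d. $\mathcal N(0,1/X)$. This proves (10).

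**(Lower bound)** By Lemma 4(b) and $\log(1+1/k)\ge2/(2k+1)$,

$$
\pi_l\le e^{-m/(2k)}+\mathbb Ee^{-X/2}=e^{-m/(2k)}+(1+1/k)^{-(m-k+1)/2}\le2.65\,e^{-m/(2k+1)}.
$$

On the events of Lemmas 7 and 8, every index of $S$ enters once and no other step occurs. Moreover, $A(x-\tilde x(t))=\tilde w(t)/t\to0$, and $A_S$ has full column rank. Hence the path converges to $x$. Combining the two lemmas with $1/R_S\ge\sqrt X$ gives (11). ∎

**Corollary 1** (Sharp threshold and window). *Let $n\to\infty$ with $k<m\le n$ and $k\le n/2$. Let $m_*$ be as in (2), and put $\Delta=k+\sqrt{k\log n}$. The following hold uniformly over $x$.*

*(a) If $(m-m_*)/\Delta\to+\infty$, then $\mathsf P(x)\to1$. This covers $m\ge(2+\epsilon)k\log n$ for fixed $\epsilon>0$.*

*(b) If $(m-m_*)/\Delta\to-\infty$, then $\mathsf P(x)\to0$. This covers $m\le(2-\epsilon)k\log n$.*

*(c) If $k/\log n\to\infty$ and $(m-m_*)/k\to u\in\mathbb R$, then*

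$$
e^{-2\kappa}-o(1)\le\mathsf P(x)\le e^{-\kappa}+o(1),\qquad\kappa=e^{(1-u)/2}/\sqrt\pi.
$$

*Proof.* Put $b_n=2\log n-\log\log n$. The usual Gaussian tail asymptotic gives, for fixed $v$,

$$
2n\,\bar\Phi\big(\sqrt{b_n+v}\big)\to e^{-v/2}/\sqrt\pi. \tag{12}
$$

The variable $k(X-b_n)$ has mean $m-m_*-k+1$. Its standard deviation is at most $\sqrt{2m}\le2\Delta+\sqrt{2|m-m_*|}$.

Hence $X-b_n$ tends in probability to $+\infty$ in case (a) and to $-\infty$ in case (b). In case (c) it tends to $u-1$, because $\sqrt{2m}/k\to0$. In cases (a) and (c) we have $m/k\ge b_n-O(1)$, so $m\ge C_0k$ eventually and $k=O(n/\log n)$. By (12), monotonicity and bounded convergence, the expectations in (10) and (11) have the required limits.

It remains to bound $ke^{-m/(2k+1)}$ in cases (a) and (c). If $k<\log n$, it is $O(e^{-b_n/3}\log n)$. If $k\ge\log n$, it is $O(ke^{-b_n/2})=O(1/\sqrt{\log n})$. Both bounds tend to zero. ∎

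**Remark 2** (Consequences). In case (a), Homotopy solves the $\ell_1$ problem exactly in $O(kmn)$ arithmetic operations with high probability.

Theorem 1 also applies to tall designs, by taking $n=k$. For a tall Gaussian design and any fixed coefficients, all nonzero, the noiseless Lasso path has no exit with high probability once $m\ge(2+\epsilon)k\log k$ and $k\to\infty$.

## IV. Solving the Noisy Problem via Homotopy

With noise, Algorithm 1 is stopped at $\lambda_*$. The preceding lemmas already cover this case.

**Theorem 2** (A clean path under noise). *For every $\epsilon\in(0,1)$ there are $n_\epsilon$ and $c_\epsilon>0$ with the following property. Let $n\ge n_\epsilon$, let $x$ be any fixed vector with $k$ nonzero entries, and suppose*

$$
m\ge(2+\epsilon)\Big(k+\frac{\sigma^2}{\lambda_*^2}\Big)\log n. \tag{13}
$$

*Then, with probability at least $1-9n^{-\epsilon/4}-e^{-c_\epsilon m}$, the Lasso path is clean on $\lambda\ge\lambda_*$, and $\hat x_l(\lambda_*)\ne0$ whenever $|x_l|\ge3\lambda_*$.*

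*On this event Homotopy takes at most $k$ steps. If $\min_{l\in S}|x_l|\ge3\lambda_*$, it takes exactly $k$ steps and returns the signed support of $x$.*

*Proof.* Take $\eta=\epsilon/6$. By (13) and Lemma 4(a), on $\mathcal E_\eta$ every $J\subset S$ satisfies

$$
R_J^{-2}\ge(1-\eta)L\ge(2+\epsilon/2)\log n.
$$

Thus $\pi_l\le n^{-1-\epsilon/4}+\mathbb P(\mathcal E_\eta^c)$. On $\mathcal E_\eta$ we also have $4\bar\Phi(1/R_S)\le2n^{-1-\epsilon/4}$.

Since $m\ge2k\log n$, Lemma 7 and (8) apply for large $n$. The conclusions of Lemmas 7 and 8 then hold except with probability at most

$$
\big(9k+2(n-k)\big)n^{-1-\epsilon/4}+(9k+1)\,\mathbb P(\mathcal E_\eta^c)+e^{-c_0m}.
$$

The first term is at most $9n^{-\epsilon/4}$. By (8), the other two sum to at most $e^{-c_\epsilon m}$. ∎

**Remark 3** (Comparison with [10]). When $\log(n-k)\sim\log n$, condition (13) is Wainwright's threshold for signed support recovery at the single level $\lambda_*$. Theorem 2 controls all levels $\lambda\ge\lambda_*$, and excludes exits, at the same first-order sample size.

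## V. Conclusion

We proved the $k$-step threshold of Donoho and Tsaig for i.i.d. Gaussian matrices and arbitrary fixed signals, located its transition window, and extended the guarantee to noisy measurements. Independence from the off-support columns excludes false entries. A comparison of the rates of entry and exit excludes the loss of true indices.

Lemma 6 uses exact Gaussian conditioning. Our results therefore do not cover the column-normalized or partial orthogonal ensembles simulated in [2]. Extending the argument to those ensembles is a natural next question.

## Appendix: Proof of Lemma 6

**(Crossings)** For $T\subset S'$ and $s\in\{\pm1\}^T$, let $p,q$ be as in (7). Let $I_{T,s}$ be the set of $t>0$ for which

- (i) $(A_T^\top A_T)^{-1}(tA_T^\top y-s)$ has sign vector $s$;
- (ii) $|\langle a_j,p+tq\rangle|\le1$ for all $j\in S'\setminus T$.

By (6) and (7), these are the times at which the minimizer over $S'$ has support $T$ and signs $s$. So the sets $I_{T,s}$ are intervals, there are at most $3^k$ of them, and they partition $(0,\infty)$. On $I_{T,s}$,

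$$
g(t)=\langle a_l,p\rangle+t\langle a_l,q\rangle.
$$

The slope is a nonconstant quadratic polynomial in $a_l$, so it is almost surely nonzero.

The partition depends on $a_l$ only through $P_{S'}a_l$. With $b=P_{S'}^\perp a_l$, equation (5) gives

$$
g(t)=\langle P_{S'}a_l,\Pi_{S'}(tP_{S'}y)\rangle+t\langle b,\,x_lb+\sigma e\rangle.
$$

Given $A_{S'}$, $e$ and $P_{S'}a_l$, only the last inner product is random, and its law has no atoms. Thus, almost surely, $g\ne1$ at every endpoint of the partition.

Each solution of $g(t)=1$ is therefore interior to one interval, and each interval contains at most one solution. We call a solution an *upcrossing* or a *downcrossing* according to the sign of the slope. Since $g$ is continuous, the two kinds alternate.

**(Regular times)** Treat the noise as an extra column by setting $a_0=e$ and $x_0=\sigma$. Given $T$, put

$$
M=(S\setminus T)\cup\{0\},\qquad r=A_Mx_M,\qquad\rho=\|x_M\|.
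$$

Then $y=A_Tx_T+r$ and $q=P_T^\perp r$. Call $t$ *regular* for $(T,s)$ if

$$
0.96\le\frac{\|q\|^2}{m\rho^2}\le1.04,\qquad\|r-q\|\le\frac{\|q\|}{20},\qquad\|p+tq\|^2\le\frac1{0.96L}. \tag{14}
$$

We check that, on $\mathcal E$, every crossing in $I$ is regular for its own pair $(T,s)$. Write $r-q=A_Tc$, so that $q=A_Mx_M-A_Tc$. Then

$$
0.96\,m\rho^2\le\|q\|^2\le\|r\|^2\le1.04\,m\rho^2.
$$

Since $M$ and $T$ are disjoint,

$$
\|r-q\|^2=\langle A_Mx_M,A_Tc\rangle\le0.04\,m\rho\|c\|\le\tfrac1{24}\|q\|\,\|r-q\|.
$$

Finally, at a crossing the point $p+tq=\Pi_{S'}(ty)$ lies in $K_S\subset K_{S'}$. It therefore equals $\Pi_S(ty)$, and Lemma 4(a) gives the last condition in (14).

**(The comparison to be proved)** For an integer $i\ge1$, let

$$
B_i=\{t\in I:\ i/L<\theta(t)\le\min\{(i+1)/L,\,3\}\}.
$$

Let $N_i^+$ and $N_i^-$ count the regular upcrossings and downcrossings in $B_i$. We will show that

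$$
\mathbb EN_i^-\le e^{-3i/2}\,\mathbb E(N_i^+-N_i^-). \tag{15}
$$

Both sides are sums over $(T,s)$. It suffices to prove (15) for the contribution of one fixed pair, conditionally on $(A_T,r)$. This conditioning determines $y$, $p$, $q$, condition (i) and condition (14). Let $B$ be the set of regular $t\in B_i$ that satisfy (i).

**(The conditional law)** Let $Q$ be the orthogonal projector of $\mathbb R^M$ onto $x_M^\perp$. We have

$$
A_M=rx_M^\top/\rho^2+A_MQ,
$$

and $A_MQ$ is independent of $(A_T,r)$. Since $p\perp q$, the vectors $U=A_M^\top p$ and $V=A_M^\top q$ are conditionally independent, with laws

$$
U\sim\mathcal N\Big(\frac{\langle r,p\rangle}{\rho^2}x_M,\ \|p\|^2Q\Big),\qquad V\sim\mathcal N\Big(\frac{\|q\|^2}{\rho^2}x_M,\ \|q\|^2Q\Big).
$$

Put $H=\{u\in\mathbb R^M:|u_j|\le1\text{ for }j\in S'\setminus T\}$. The pair $(T,s)$ contributes a crossing exactly when some $t\in B$ satisfies

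$$
U_l+tV_l=1\qquad\text{and}\qquad U+tV\in H.
$$

Its kind is the sign of $V_l$.

If $T=\emptyset$, then $U=0$, so $V_l>0$ at a crossing. If $Q_{ll}=0$, then $V_l$ equals its mean, which is positive. In both cases there is no downcrossing, and the comparison is trivial. We may therefore assume that $U_l$ and $V_l$ have positive variances.

**(Rice's formula)** Write $W=U+tV$, and let $f_t$ be the density of $W_l$. The probabilities $\nu_+$ and $\nu_-$ that the pair contributes an upcrossing or a downcrossing are

$$
\nu_\pm=\int_Bf_t(1)\;\mathbb E\big[(V_l)_\pm\mathbf 1\{W\in H\}\,\big|\,W_l=1\big]\,dt. \tag{16}
$$

To verify this, write $U=U'+U_l\gamma$, where $\gamma$ is the $l$-th column of $Q$ divided by $Q_{ll}$. Then $U_l$ is independent of $(U',V)$; let $h$ be its density. Fix $(U',V)$ and substitute $U_l=1-tV_l$, which has Jacobian $|V_l|$. This gives

$$
\nu_\pm=\int_B\mathbb E\big[(V_l)_\pm\,h(1-tV_l)\,\mathbf 1\{U'+(1-tV_l)\gamma+tV\in H\}\big]\,dt.
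$$

Weighting the law of $(U',V)$ by $h(1-tV_l)/f_t(1)$ produces its Gaussian conditional law given $W_l=1$. This proves (16).

For fixed $t$, put

$$
v_1=\|p\|^2,\qquad v_2=t^2\|q\|^2,\qquad v=v_1+v_2,\qquad D=\frac{v_1tV-v_2U}{v}.
$$

Then $tV=D+(v_2/v)W$ and $\operatorname{Cov}(D,W)=(v_1v_2-v_2v_1)Q/v=0$. So $D$ is independent of the whole vector $W$.

Given $W_l=1$, the scaled slope $tV_l$ therefore equals $Z_t=D_l+v_2/v$, and it is independent of the event $\{W\in H\}$. Formula (16) becomes

$$
\nu_\pm=\int_B\omega(t)\,\mathbb E(Z_t)_\pm\,dt,\qquad\omega(t)=\frac{f_t(1)}t\,\mathbb P(W\in H\mid W_l=1). \tag{17}
$$

The weight $\omega\ge0$ is the same for both signs, so we do not need to estimate it.

**(Bounding the slope)** Put $\alpha=tx_l\|q\|^2/\rho^2$. The Gaussian variable $Z_t$ has mean and variance

$$
\mu=\frac{\alpha v_1+v_2-\alpha t\langle r,p\rangle}{v},\qquad\tau^2=Q_{ll}\frac{v_1v_2}{v}\le\frac{v_1v_2}{v}.
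$$

For $t\in B$, condition (14) and $\theta(t)\le3$ give

$$
0.96\,\theta(t)\le\alpha\le4,\qquad t|\langle r,p\rangle|=t|\langle r-q,p\rangle|\le\frac{\sqrt{v_1v_2}}{20},\qquad v\le\frac1{0.96L}.
$$

Using $\alpha v_1+v_2\ge2\sqrt{\alpha v_1v_2}$, we obtain

$$
\zeta:=\frac\mu\tau\ge\frac{2\sqrt\alpha-\alpha/20}{\sqrt v}\ge1.9\sqrt{\frac\alpha v}\ge1.9\cdot0.96\sqrt{\theta(t)L}\ge\sqrt{3i}.
$$

In particular $\zeta\ge1$. Since $\phi(u+\zeta)\le\phi(\zeta)e^{-u^2/2}$ for $u\ge0$,

$$
\mathbb E(Z_t)_-=\tau\int_0^\infty u\,\phi(u+\zeta)\,du\le\tau\phi(\zeta)\le e^{-3i/2}\mu.
$$

Now $\mu=\mathbb E(Z_t)_+-\mathbb E(Z_t)_-$, so (17) gives $\nu_-\le e^{-3i/2}(\nu_+-\nu_-)$. Taking expectations and summing over $(T,s)$ proves (15).

**(Summing over time)** Suppose $B_i$ is nonempty, and let $t_i$ be its right endpoint. On $\mathcal E$, all crossings in $B_i$ are regular and their kinds alternate. Hence

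$$
N_i^+-N_i^-\le\mathbf 1\{g(t_i)\ge1\}\qquad\text{on }\mathcal E.
$$

By Lemma 5(b), on $\mathcal E$ the inequality $g(t_i)\ge1$ implies $\xi(t_i)\ge1-1.04(i+1)/L$. Off $\mathcal E$, we use $N_i^+\le3^k$. Lemma 5(c) and (15) now give

$$
\mathbb EN_i^-\le e^{-3i/2}\Big(e^{1.04(i+1)}\pi_l+3^k\,\mathbb P(\mathcal E^c)\Big).
$$

On $\mathcal D_l\cap\mathcal E$, take times $t<t'$ that witness $\mathcal D_l$. The first solution of $g=1$ after $t$ is a regular downcrossing in some $B_i$. Therefore

$$
\mathbb P(\mathcal D_l\cap\mathcal E)\le\sum_{i\ge1}\mathbb EN_i^-\le\frac{e^{1.04}}{e^{0.46}-1}\,\pi_l+3^k\,\mathbb P(\mathcal E^c)\le5\pi_l+3^k\,\mathbb P(\mathcal E^c).\qquad∎
$$
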